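\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{theorem}{\textbf{Theorem}}
\newtheorem{lemma}{\textbf{Lemma}}
\newtheorem{definition}{\textbf{Definition}}
\newtheorem{construction}{\textbf{Construction}}
\newcommand{\glo}{\underline{\gamma}}
\newcommand{\gup}{\overline{\gamma}}

\begin{document}

\title{The Tradeoff between Complexity and Latency for Node Computations in Message Passing Algorithms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A node of degree $n$ in a message passing algorithm computes $n$ outgoing messages, each from all incoming messages but one. Let $c(n,\tau)$ be the least number of two-input operations that do this with latency at most $\tau$. He, Cai, and Zhou proved that $3n-6\le c(n,\tau)\le n\lceil\log n\rceil-2$ and conjectured that their construction attains $c(n,\tau)$. We obtain three results. First, with $\Lambda=\log\frac{2^\tau}{2^\tau-n+2}$, we prove that $c(n,\tau)=n\Lambda+O(n)$ for all feasible $(n,\tau)$, and that $c(n,\tau)-(3n-6)=\Theta(n\Lambda)$ whenever this difference is nonzero. Second, we find the leading constant in two infinite families of cases: $c(n,\tau)/n$ tends to $3+2^{1-i}$ if $n/2^\tau\to2^{-i}$, and to $3+r$ if $n/2^\tau\to1-2^{-r}$. We also prove that $c(2^k,k)=k2^k-2$. Third, we disprove the conjecture. It fails at $(n,\tau)=(13,4)$, and it fails by a factor of order $\log n$ whenever $n/2^\tau$ tends to a limit in $(3/4,1)$.
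\end{abstract}

\section{Introduction}

In message passing algorithms, such as the decoders of low-density parity-check codes \cite{gallager}, a node with $n\ge3$ edges receives messages $x_1,\ldots,x_n$ and returns messages $y_1,\ldots,y_n$. Each $y_j$ combines all $x_i$ with $i\ne j$ by a binary operation, which we write as addition. A structure computes every $y_j$ by a binary tree, and different trees may share subtrees. Its complexity is the number of operations, and its latency is the largest height of a tree. For example, the forward-backward computation \cite{hu} forms $y_j$ from a prefix sum and a suffix sum. It has complexity $3n-6$ and latency $n-2$.

Let $c(n,\tau)$ be the minimum complexity of a structure with latency at most $\tau$. He, Cai, and Zhou \cite{hcz} determined it at both ends of the range: when $n=2^\tau+1$, and when $\tau$ is so large that complexity $3n-6$ is attainable. For general $(n,\tau)$, they built a structure of complexity $\phi(n,\tau)\le n\lceil\log n\rceil-2$ and conjectured that $c(n,\tau)=\phi(n,\tau)$ \cite[Conjecture 1]{hcz}. All logarithms are to base two.

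This paper studies the range between the two ends. Put
\[
\Lambda=\log\frac{2^\tau}{2^\tau-n+2}.
\]
Our results are as follows.
\begin{itemize}
\item For all feasible $(n,\tau)$, we have $n\lfloor\Lambda\rfloor\le c(n,\tau)\le n\Lambda+O(n)$. Moreover, $c(n,\tau)-(3n-6)$ is either zero or $\Theta(n\Lambda)$, with absolute constants (Theorem~\ref{thm:order}).
\item If $n/2^\tau\to2^{-i}$, then $c(n,\tau)=(3+2^{1-i}+o(1))n$. If $n/2^\tau\to1-2^{-r}$, then $c(n,\tau)=(3+r+o(1))n$. Here $i$ and $r$ are any fixed positive integers (Theorem~\ref{thm:limit}). In addition, $c(2^k,k)=k2^k-2$ (Theorem~\ref{thm:exact}).
\item The conjecture is false. We have $c(13,4)\le43<45=\phi(13,4)$. If $n/2^\tau$ tends to a limit in $(3/4,1)$, then $\phi(n,\tau)=\Theta(n\log n)$ but $c(n,\tau)=\Theta(n)$ (Theorem~\ref{thm:false}).
\end{itemize}
For the other limits of $n/2^\tau$ in $(0,1)$, we do not determine the leading constant. Our bounds on it differ by at most one.

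The closest earlier work is \cite{hcz}, and we use four of its ideas: eliminating an index, bounding the nodes of one level by linear algebra, cyclic doubling, and an upward and a downward pass through a tree. The value $3n-6$ was already known for additive circuits; see \cite{sergeev12}, where gate elimination is also combined with a rank bound. Structures with multi-input nodes are studied in \cite{lht}. The analogous tradeoff for prefix sums is classical. Ladner and Fischer \cite{lf} gave prefix circuits of minimum depth and linear size, and Sergeev \cite{sergeev13} found their exact size for $2^k$ inputs. Two such circuits give a structure of linear complexity, but they spend one unit of latency more than the minimum. As in \cite{lf}, our constructions bring in large partial sums late.

Section~\ref{sec:pre} fixes the notation. Section~\ref{sec:con} gives the constructions, and Section~\ref{sec:low} gives the lower bounds. Section~\ref{sec:trade} derives the tradeoff, Section~\ref{sec:conj} disproves the conjecture, and Section~\ref{sec:end} concludes. The two longer proofs are in the appendices.

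\section{Preliminaries}\label{sec:pre}

\begin{definition}
Let $I$ be a set of at least three indices. A \emph{structure} on $I$ is a directed acyclic graph with inputs $x_j$, $j\in I$, in which every other node is a \emph{gate} $v=v'+v''$ with two children. Let $A(v)$ be the set of indices of the inputs from which $v$ is reachable. We require the following.
\begin{itemize}
\item The children of a gate satisfy $A(v')\cap A(v'')=\emptyset$. Hence $v$ and the nodes below it form a binary tree $E(v)$.
\item For each $j\in I$ there is an output $y_j$ with $A(y_j)=I\setminus\{j\}$.
\item Every gate lies in some $E(y_j)$.
\end{itemize}
\end{definition}

The \emph{size} of $v$ is $|A(v)|$, and its \emph{height} is that of $E(v)$. The complexity $c(S)$ of a structure $S$ is its number of gates, and its latency is the largest height. In \cite{hcz}, identical subtrees are always merged, which does not affect $c(n,\tau)$. Define the \emph{excess}
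\[
e(S)=c(S)-(3|I|-6),\qquad e(n,\tau)=c(n,\tau)-(3n-6).
\]
Let $\overline\tau(n)=\delta+\lceil\log(n-2^\delta)\rceil$, where $\delta=\lfloor\log(n/2)\rfloor$. We use the following results from \cite[Theorems 1 and 4--7]{hcz}.
\begin{itemize}
\item[(K1)] $e(S)\ge0$ for every $S$, and $e(n,\tau)=0$ iff $\tau\ge\overline\tau(n)$.
\item[(K2)] The pair $(n,\tau)$ is feasible iff $n\le2^\tau+1$, and $c(2^\tau+1,\tau)=(2^\tau+1)\tau$.
\item[(K3)] $c(n,\tau)\le\phi(n,\tau)\le n\lceil\log n\rceil-2$.
\end{itemize}

Let $|I|\ge4$. To \emph{eliminate} $j$, delete $x_j$ and \emph{bypass} each parent of $x_j$, that is, replace it by its other child. Then delete all gates that lie in no $E(y_i)$ with $i\ne j$. The result is a structure on $I\setminus\{j\}$ of no larger latency. The next lemma is essentially \cite[Lemma 1]{hcz}.

\begin{lemma}\label{lem:elim}
Every input has at least two parents. An elimination does not increase the excess, so $e(n,\tau)$ is nondecreasing in $n$.
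\end{lemma}
\begin{IEEEproof}
Let $x_j+v$ be a parent of $x_j$, and let $i\in A(v)$. The tree $E(y_i)$ contains $x_j$ but not this parent, so $x_j$ has another parent. Eliminating $j$ removes both parents and $y_j$.
\end{IEEEproof}

We identify a node $v$ with the indicator vector of $A(v)$ when we speak of linear algebra.

\begin{lemma}\label{lem:rank}
If each of $m$ distinct outputs is a sum of nodes from a set $V$, then $|V|\ge m$.
\end{lemma}
\begin{IEEEproof}
The indicator vectors of the sets $I\setminus\{j\}$ are linearly independent over $\mathbb R$.
\end{IEEEproof}

\section{Low-Complexity Structures}\label{sec:con}

Our first construction divides the inputs into blocks. The inputs outside a block are collected into a few large sums, and each sum is inserted as far from the outputs as its height allows. Empty sums are skipped, and unused gates are deleted.

\begin{construction}\label{con:block}
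Let $1\le i_1<\cdots<i_p\le k$ and $2k+p\le\tau$. Let $n=q2^k$, where $q\ge2$ and $(q-1)2^k\le\sum_\nu2^{\tau-i_\nu}$.
\begin{enumerate}
\item Split the inputs into $q$ blocks of size $2^k$, and sum each block by a perfect binary tree.
\item Arrange the blocks on a cycle. By doubling, compute the sums of all windows of $2^h$ consecutive blocks with $2^h<q$.
\item For each block, cut the other $q-1$ blocks into $p$ runs, the $\nu$-th having at most $2^{\tau-k-i_\nu}$ blocks. Form the sum $M_\nu$ of this run from the windows given by the binary expansion of its length, shortest first.
\item Descend the tree of each block, starting with the empty sum. At a subtree with $2^h$ leaves, add to the current sum every $M_\nu$ with $i_\nu-\nu=h$, largest $\nu$ first. If $h>0$, pass to each half the current sum plus the sum of the other half. The final sum at the leaf $x_j$ is $y_j$.
\end{enumerate}
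\end{construction}

\begin{lemma}\label{lem:block}
Construction~\ref{con:block} has latency at most $\tau$ and complexity at most
\[
n\Big(3+\sum_{\nu=1}^p2^{\nu-i_\nu}\Big)+O(pq\log q).
\]
In particular, $c(2^\ell,\ell+1)=O(2^\ell)$ for $\ell\ge2$.
\end{lemma}
\begin{IEEEproof}
The node $M_\nu$ has height at most $\tau-i_\nu$. Since $i_\nu-\nu$ is nondecreasing in $\nu$, a path from $M_\nu$ to an output of its block passes $i_\nu-\nu$ halving steps and at most $\nu$ insertions. A path from an input to an output of the same block has length at most $2k+p$. So the latency is at most $\tau$.

Step 1 uses at most $n$ gates, and steps 2 and 3 use $O(pq\log q)$. Step 4 uses at most $2n$ gates for halving and $n2^{\nu-i_\nu}$ for inserting the sums $M_\nu$. For the last claim, take $p=i_1=1$ and $k=\lfloor\ell/2\rfloor$.
\end{IEEEproof}

When $n$ is close to $2^\tau$, we need a cheaper way to form the large sums.

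\begin{lemma}\label{lem:groups}
Let $q=2^m-1$ with $m\ge2$, and let $z_1,\ldots,z_q$ be nodes of height at most $k$ on disjoint sets of inputs. At most $3q$ further gates achieve the following. For every $i$, the nodes other than $z_i$ are partitioned into groups of $2,4,\ldots,2^{m-1}$ nodes, and the sum of the group of $2^h$ nodes is available with height at most $k+h$.
\end{lemma}
\begin{IEEEproof}
Call an interval of $2^h$ integers in $[1,q]$ \emph{aligned} if it begins or ends at a multiple of $2^h$. Perfect trees with at most $2q$ gates in total compute the sums over all aligned intervals.

Let $2^a$ be the largest power of two dividing $i$. For $a<h\le m$, let $P_h$ consist of the integers strictly between the two multiples of $2^h$ that enclose $i$. Then $P_m=[1,q]$, and for $a<h<m$ the set $P_{h+1}\setminus P_h$ is an aligned interval of length $2^h$. The interval $P_{a+1}$ is centered at $i$, and each of its two sides splits into aligned intervals of lengths $1,2,\ldots,2^{a-1}$. Adding the two intervals of each length gives the remaining groups with $a$ gates. The sum of $a$ over all $i$ is at most $q$.
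\end{IEEEproof}

\begin{construction}\label{con:tight}
Let $n=(2^m-1)2^k$ with $m\ge2$ and $k\ge1$. Split the inputs into blocks of size $2^k$. Sum each block by a perfect tree, and apply Lemma~\ref{lem:groups} to the block sums. Within each block, compute all sums that omit one input, with latency $k+1$, by Lemma~\ref{lem:block} (no gate is needed if $k=1$). To each of these sums add the $m-1$ groups of its block, smallest first.
\end{construction}

This structure has latency at most $k+m$ and complexity $(m-1)n+O(n)$.

\begin{lemma}\label{lem:upper}
If $n\le2^{\tau-1}$, then $e(n,\tau)=O(n^2/2^\tau)$. If $2^{\tau-1}<n\le2^\tau+1$, then $c(n,\tau)\le n\Lambda+O(n)$.
\end{lemma}
\begin{IEEEproof}
Replace each input of a structure by a gate $x+x'$, and the corresponding output $y$ by the two gates $y+x'$ and $y+x$. This shows that $e(2n,\tau+2)\le e(n,\tau)$.

Let $n\le2^{\tau-1}$, $\ell=\lceil\log n\rceil$, and $\tau=\ell+1+i$. If $i\ge\ell-1$, then $\tau\ge2\ell\ge\overline\tau(n)$, and the excess is zero. Otherwise, Lemmas~\ref{lem:elim} and~\ref{lem:block} give
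\[
e(n,\tau)\le e(2^{\ell-i},\ell-i+1)=O(2^{\ell-i})=O(n^2/2^\tau).
\]

Now let $n>2^{\tau-1}$. If $n\ge2^\tau-1$, then $\Lambda\ge\tau-2$, and the claim follows from (K2) and Lemma~\ref{lem:elim}. Otherwise, choose $k\ge1$ with $2^k\le2^\tau-n<2^{k+1}$, and put $m=\tau-k$. Then $2\le m\le\Lambda+2$. Construction~\ref{con:tight} on $2^\tau-2^k$ inputs gives $c(n,\tau)\le(n+2^k)(m-1)+O(n)$. Finally, $2^km\le2^\tau<2n$.
\end{IEEEproof}

\section{Lower Bounds on Complexity}\label{sec:low}

In a structure of latency at most $\tau$, the \emph{standard level} $\lambda(v)$ of a node is $\tau$ minus its height. Thus $|A(v)|\le2^{\tau-\lambda(v)}$. Among the nodes of $E(y_j)$ with a given property, a node is \emph{maximal} if none of its ancestors in $E(y_j)$ has the property.

\begin{lemma}\label{lem:levels}
We have $c(n,\tau)\ge n\lfloor\Lambda\rfloor$.
\end{lemma}
\begin{IEEEproof}
Let $d$ be an integer with $0\le d\le\Lambda-1$. The output $y_j$ is the sum of the maximal nodes of level at least $d$ in $E(y_j)$, and there are at most $2^d$ of them. If one had level greater than $d$, then $y_j$ would have size at most $2^\tau-2^{\tau-d-1}\le n-2$. Hence all are gates of level $d$. By Lemma~\ref{lem:rank}, there are at least $n$ gates of level $d$.
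\end{IEEEproof}

To go beyond $3n$, we eliminate many indices. A small set of indices is never eliminated, and it records which nodes were large at the start.

\begin{definition}
A \emph{marked structure} is a structure on $I$ with a set $R\subseteq I$ of at least three \emph{marks} and a level $\lambda(v)\in\{0,\ldots,\tau\}$ for every node. Inputs have level $\tau$, and a child has a larger level than its parent. A node $v$ is \emph{marked} if $A(v)\cap R\neq\emptyset$. The output $y_j$ is \emph{fixed} if $j\in R$ and \emph{free} otherwise.
\end{definition}

The next lemma raises the levels of the marked children of the free outputs. Each step may halve the number of free outputs, and any further loss is paid for by excess.

\begin{lemma}\label{lem:peel}
Let $S$ be a marked structure with $m$ free outputs, and let $0\le t<\tau$. There is a marked structure $S'$, with the same marks and with $m'$ free outputs, that has the following properties.
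\begin{enumerate}
\item Every node of $S'$ is a node of $S$ with the same level and the same marks. If it lies in the tree of a free output of $S'$, then it lies in the tree of a free output of $S$.
\item Every marked child of a free output of $S'$ has level at least $t+1$.
\item $e(S)\ge2^{-t}m-m'+e(S')-2|R|^2$.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:peel}.
\end{IEEEproof}

\begin{lemma}\label{lem:three}
We have $e(n,\tau)\ge n^2/2^{\tau+4}-20$.
\end{lemma}
\begin{IEEEproof}
By (K1) and (K2), we may assume that $n\ge12$. Take an optimal structure with its standard levels, and choose three marks at random. Call $j$ \emph{bad} if $E(y_j)$ has a node of size at most $n/12$ that contains two marks. The maximal nodes of size at most $n/12$ in $E(y_j)$ are disjoint, so $j$ is bad with probability at most $3/12$. Fix marks for which at most $n/4$ indices are bad, and eliminate the bad indices outside $R$, keeping the levels. At least $3n/4-3$ free outputs remain.

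Let $t$ be the least integer with $2^{\tau-t-1}\le n/12$. Then $1\le t<\tau$ and $2^{-t}>n/(12\cdot2^\tau)$. Apply Lemma~\ref{lem:peel}. A free output of $S'$ would have a child with two marks and level at least $t+1$. Originally this node had size at most $n/12$ and lay in the tree of an index that is not bad, which is impossible. So $m'=0$, and $e(n,\tau)\ge2^{-t}(3n/4-3)-18$.
\end{IEEEproof}

The last lemma of this section supplies the sharp constants.

\begin{lemma}\label{lem:core}
Fix integers $t\ge0$ and $r\ge1$, and put $\alpha=2^{-t}(1-2^{-r})$. Consider a sequence of marked structures $S$, indexed by $n\to\infty$, with $\tau\to\infty$, $c(S)=O(n)$, and $|R|=o(n)$. Suppose that every marked child of a free output has level at least $t+1$, and that
\begin{equation}\label{eq:weight}
\alpha\,\frac{|A(v)\cap R|}{|R|}\le2^{-\lambda(v)}+o(1)
\end{equation}
uniformly over the nodes $v$. Then $c(S)\ge(3+r)|I|-o(n)$, where $I$ is the index set of $S$.
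\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:core}.
\end{IEEEproof}

\section{The Complexity at a Given Latency}\label{sec:trade}

\begin{theorem}\label{thm:order}
For $n\ge3$ and $\tau\ge\lceil\log(n-1)\rceil$, we have
\[
n\lfloor\Lambda\rfloor\le c(n,\tau)\le n\Lambda+O(n).
\]
If in addition $\tau<\overline\tau(n)$, then $c(n,\tau)-(3n-6)=\Theta(n\Lambda)$. All implied constants are absolute.
\end{theorem}
\begin{IEEEproof}
The first statement follows from Lemmas~\ref{lem:upper} and~\ref{lem:levels}. Next, $\Lambda\ge(n-2)/2^\tau\ge n/(3\cdot2^\tau)$, so both cases of Lemma~\ref{lem:upper} give $e(n,\tau)=O(n\Lambda)$.

If $\Lambda\ge8$, then Lemma~\ref{lem:levels} gives $e(n,\tau)\ge n(\Lambda-4)\ge n\Lambda/2$. If $\Lambda<8$, then $\Lambda\le9n/2^\tau$ by the convexity of $-\log(1-x)$. Since $\tau<\overline\tau(n)$, we have $e(n,\tau)\ge1$ by (K1). Lemma~\ref{lem:three} now gives $21e(n,\tau)\ge n^2/2^{\tau+4}\ge n\Lambda/144$.
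\end{IEEEproof}

We turn to the leading constant. Let $\mathcal A$ consist of the numbers $2^{-i}$ and $1-2^{-r}$ with integers $i,r\ge1$, and put
\[
\glo(2^{-i})=2^{1-i},\qquad\glo(1-2^{-r})=r.
\]
For any other $\alpha\in(0,1)$, let $\glo(\alpha)$ be the value at the largest element of $\mathcal A$ below $\alpha$. Also, let
\[
\gup(\alpha)=\inf\Big\{\sum_{\nu}2^{\nu-i_\nu}:\ \sum_\nu2^{-i_\nu}>\alpha\Big\},
\]
where the infimum is over finite sequences of integers $1\le i_1<\cdots<i_p$.

\begin{theorem}\label{thm:limit}
Let $n\to\infty$ and $n/2^\tau\to\alpha\in(0,1)$. Then
\[
3+\glo(\alpha)-o(1)\le\frac{c(n,\tau)}{n}\le3+\gup(\alpha)+o(1).
\]
We have $\gup(\alpha)=\glo(\alpha)$ for $\alpha\in\mathcal A$, and $\gup(\alpha)\le\min\{2\glo(\alpha),\glo(\alpha)+1\}$ for all $\alpha$.
\end{theorem}
\begin{IEEEproof}
For the upper bound, fix a sequence admitted in the definition of $\gup(\alpha)$. Apply Lemma~\ref{lem:block} with $k=\lfloor\tau/3\rfloor$ and $q=\lceil n/2^k\rceil$, and then Lemma~\ref{lem:elim}. Both $2^k$ and $q\log q$ are $o(n)$.

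For the lower bound, let $\alpha^*$ be the largest element of $\mathcal A$ not exceeding $\alpha$. Take an optimal structure $S$ with its standard levels. It has $O(n)$ nodes by Theorem~\ref{thm:order}. Choose a random set $R$ of $\lceil n^{1/3}\rceil$ marks. By Hoeffding's inequality \cite{hoeffding}, a given node violates
\[
|A(v)\cap R|/|R|\le|A(v)|/n+n^{-1/7}
\]
with probability at most $\exp(-2n^{1/21})$. So for large $n$, some $R$ satisfies this inequality at all nodes, and then \eqref{eq:weight} holds for $\alpha^*$.

If $\alpha^*=1-2^{-r}$, Lemma~\ref{lem:core} with $t=0$ gives the bound. If $\alpha^*=2^{-i}$, apply Lemma~\ref{lem:peel} with $t=i-1$. Lemma~\ref{lem:core} with $r=1$ applies to $S'$ and gives $e(S')\ge m'-o(n)$. Hence $e(S)\ge2^{1-i}n-o(n)$.

It remains to bound $\gup$. For $\alpha\in\mathcal A$, take as $i_\nu$ the positions of the ones in the finite binary expansion of $\alpha$, and one more position that tends to infinity. This gives $\gup(\alpha)\le\glo(\alpha)$. For $\alpha\notin\mathcal A$, take the expansion of the next larger element of $\mathcal A$.
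\end{IEEEproof}

For example, if $n=2^k$ and $i\ge1$ is fixed, then latency $k+i$ costs $(3+2^{1-i}+o(1))n$ gates. For latency $k$, the value is exact, and the conjecture holds there.

\begin{theorem}\label{thm:exact}
For $k\ge2$, we have $c(2^k,k)=k2^k-2$.
\end{theorem}
\begin{IEEEproof}
Put $n=2^k$. The upper bound is (K3). Consider any structure of latency at most $k$. For $h\ge2$, a binary tree with $2^h-1$ leaves and height at most $h$ splits into a perfect tree with $2^{h-1}$ leaves and a tree with $2^{h-1}-1$ leaves. Hence, for $2\le h\le k$, the tree $E(y_j)$ has exactly one node $u_h(j)$ of size $2^h-1$, and $y_j$ is the sum of $u_h(j)$ and nodes of size $2^h$.

Let $a_h$ and $b_h$ count the gates of sizes $2^h-1$ and $2^h$, respectively. Since $u_h(j)$ determines $u_2(j)$, we have $a_2\le a_h\le a_k=n$. Only gates of size two or three have inputs as children. So Lemma~\ref{lem:elim} gives
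\begin{equation}\label{eq:edges}
2b_1+a_2\ge2n.
\end{equation}

Fix $2\le h<k$. Let $w_j$ be the indicator vector of $A(u_h(j))\cup\{j\}$, and let $\rho$ be the rank of all $w_j$. The span of the gates of size $2^h$ contains all differences $w_j-w_{j'}$. These have rank at least $\rho-1$ and coordinate sum zero. The gates themselves have nonzero coordinate sum, so $b_h\ge\rho$.

Partition the indices into $a_h$ classes according to $u_h(j)$, and let $\pi:\mathbb R^n\to\mathbb R^{a_h}$ sum the coordinates in each class. Within a class, $w_j-w_{j'}$ is the difference of the $j$-th and $j'$-th unit vectors. These differences span $\ker\pi$, which has dimension $n-a_h$. The supports of the vectors $\pi(w_j)$ have size at most $2^h$ and cover all $a_h$ coordinates, so these vectors have rank at least $a_h/2^h$. Therefore $\rho\ge n-a_h+a_h/2^h$, and $a_h+b_h\ge n+a_2/2^h$.

Summing over $h$ and using \eqref{eq:edges}, the complexity is at least
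\[
b_1+(k-1)n+a_2\Big(\frac12-\frac2n\Big)\ge kn-\frac{2a_2}{n}\ge kn-2.
\]
\end{IEEEproof}

\section{Counterexamples to the Conjecture}\label{sec:conj}

We begin with $n=13$ and $\tau=4$. Split the inputs into a single input $z$ and three groups of four. For a group $\{a,b,c,d\}$, compute
\[
a+b,\quad c+d,\quad G=(a+b)+(c+d),
\]
\[
P=(a+b)+z,\quad Q=(c+d)+z,
\]
and then $Q+b$, $Q+a$, $P+d$, and $P+c$. This takes nine gates. The last four have height three, and each is the sum of $z$ and the group with one member omitted. Three more gates add the group sums $G_1,G_2,G_3$ in pairs, with height three. Every output now takes one more gate, the output for $z$ being $G_1+(G_2+G_3)$. Hence $c(13,4)\le27+3+13=43$, whereas $\phi(13,4)=45$ by \cite[Table I]{hcz}.

For large $n$, we use the following property of $\phi$ from \cite[Construction 4 and Lemma 5]{hcz}. If $3\le n\le2^\tau$ and $\tau<\overline\tau(n)$, then
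\begin{equation}\label{eq:phi}
\phi(n,\tau)=\phi(n_0,\tau_0)+\sum_{i=1}^m\big(\phi(n_i,\tau_i)+n_i+1\big)
\end{equation}
for some nonnegative integers satisfying these conditions:
\begin{itemize}
\item $1\le m\le n_0$ and $n=n_0-m+\sum_{i=1}^mn_i$;
\item $2\le n_i\le2^{\tau_i}+1$ for $0\le i\le m$;
\item $n_i\le2^{\tau-1-\tau_0}$ and $\tau_i\le\tau-1$ for $1\le i\le m$.
\end{itemize}

\begin{theorem}\label{thm:false}
For $\tau\ge4$ and $2\le n\le2^\tau$, we have
\[
\phi(n,\tau)\ge(4n-3\cdot2^\tau)(\tau-4).
\]
If $n\to\infty$ and $n/2^\tau\to\alpha\in(3/4,1)$, then $\phi(n,\tau)/c(n,\tau)=\Theta(\log n)$.
\end{theorem}
\begin{IEEEproof}
We use induction on $\tau$. The inequality is trivial unless $\tau\ge5$ and $n>3\cdot2^{\tau-2}$. In that case $\delta\ge\tau-2$ and $\overline\tau(n)\ge2\delta>\tau$, so \eqref{eq:phi} applies. Its conditions give
\[
n\le n_02^{\tau-1-\tau_0}\le2^{\tau-1}(1+2^{-\tau_0}).
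\]
This forces $\tau_0=0$ and $n_0=2$. Since $m=1$ would give $n\le2^{\tau-1}+1$, we have $m=2$ and $n_1+n_2=n$. For $i=1,2$,
\[
\phi(n_i,\tau_i)\ge(4n_i-3\cdot2^{\tau-1})(\tau-5).
\]
This is the induction hypothesis if $\tau_i=\tau-1$. Otherwise $n_i\le2^{\tau-2}+1$, and the right side is not positive. Thus $\phi(n,\tau)\ge n+(4n-3\cdot2^\tau)(\tau-5)$. Since $n\ge4n-3\cdot2^\tau$, the inequality follows. Together with (K3) and Theorem~\ref{thm:order}, it gives the second statement.
\end{IEEEproof}

For instance, for $n=7\cdot2^{\tau-3}$ we have $\phi(n,\tau)\ge\frac47n(\tau-4)$, while $c(n,\tau)=(6+o(1))n$. By (K1) and (K3), a factor of order $\log n$ is the largest possible failure.

\section{Conclusion}\label{sec:end}

We have determined $c(n,\tau)$ up to an additive term $O(n)$, and its excess over $3n-6$ up to a constant factor, for all $(n,\tau)$. We have found the leading constant when $n/2^\tau$ tends to $2^{-i}$ or $1-2^{-r}$, and the exact value when $n=2^\tau$. The conjectured optimal construction can be too large by a factor of order $\log n$. The exact value of $c(n,\tau)$ remains unknown in general. We expect that $c(n,\tau)/n\to3+\gup(\alpha)$ for every $\alpha\in(0,1)$, but we have proved this only for $\alpha\in\mathcal A$.

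\appendices

\section{Proof of Lemma~\ref{lem:peel}}\label{app:peel}

Besides eliminations, we use one more operation. Two gates $v,v'$ with $A(v)=A(v')$ are \emph{merged} by keeping one whose level is largest, redirecting the parents of the other to it, and deleting unused gates. Nodes retain their levels under both operations. As only indices outside $R$ are eliminated, nodes also retain their marks, and we always have a marked structure.

\emph{Claim.} Suppose that three free outputs share a child $u$. Then the excess can be decreased by eliminating two of their indices and possibly merging two gates taken from the trees of these two outputs.

\emph{Proof of the claim.} Let the outputs be $y_j=u+v_j$ for $j=1,2,3$, and let $B=I\setminus A(u)$. Thus $A(v_j)=B\setminus\{j\}$. We eliminate $1$ and then $2$, and we must find a seventh gate to remove. If $y_1$ is the only parent of $v_1$, then $v_1$ is that gate. So assume that $v_1$ lies in some $E(y_i)$ with $i\ne1$. Necessarily $i\notin B$.

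Suppose that $|B|=3$. Then $v_2$ and $v_3$ are parents of $x_1$. The tree $E(y_i)$ contains $v_1=x_2+x_3$ and hence contains neither of them. So $x_1$ has a third parent, which is also removed.

Suppose that $|B|\ge4$. Eliminate $1$, and keep the name $v_j$ for the replacement of a bypassed $v_j$. With $B'=B\setminus\{1\}$, the nodes $v_1,v_2,v_3$ are gates with index sets $B'$, $B'\setminus\{2\}$, and $B'\setminus\{3\}$. There are three cases.
\begin{itemize}
\item If $y_2$ is the only parent of $v_2$, then eliminating $2$ also removes $v_2$.
\item If $v_1$ is a parent of $x_2$, let $g\neq v_1$ be the parent of $x_2$ in $E(v_3)$, and let $i'\in A(g)\setminus\{2\}$. The tree $E(y_{i'})$ contains neither $g$ nor $v_1$. So $x_2$ has a third parent.
\item Otherwise, $v_1$ and $v_2$ both survive the elimination of $2$. They are then distinct gates with the same index set, and we merge them.
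\end{itemize}
This proves the claim.

We now perform rounds $d=1,\ldots,t$. Before round $d$, every marked child of a free output has level at least $d$. Call a free output \emph{critical} if it has a marked child $u$ of level $d$. Such a node $u$ is a gate, since $d<\tau$. Our operations only replace children by nodes of no smaller level, or replace an output by its marked child. So they never make an output critical. We repeat the following steps as long as one applies to some such $u$.
\begin{enumerate}
\item If $u$ is a child of at least three free outputs, apply the claim.
\item Suppose that $u$ is a child of one or two free outputs and lies in the tree of no fixed output. Any other parent of $u$ would lie at or below a marked child of a free output, so it would have level at least $d$. This is impossible. If $u$ has two parents $y_i$ and $y_j$, eliminate $i$. If $y_j$ was $u+x_i$, then $y_j$ is now $u$ and is no longer critical. We call $j$ \emph{promoted} and end the step. In all other cases, $u$ now has a single parent $y_j$. Eliminate $j$. This also removes $u$, so the excess decreases.
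\end{enumerate}
A tree contains at most $|R|$ marked nodes of level $d$, and there are $|R|$ fixed outputs. So when no step applies, at most $2|R|^2$ critical outputs remain. We end the round by eliminating their indices.

Let $m_d$ and $e_d$ be the number of free outputs and the excess before round $d$, with $m_{t+1}$ and $e_{t+1}$ the final values. Each step either eliminates at most two indices and decreases the excess, or eliminates one index and promotes another. Promoted indices survive the round. Hence
\[
m_d-m_{d+1}\le2(e_d-e_{d+1})+m_{d+1}+2|R|^2.
\]
Multiply this by $2^{d-t-1}$ and sum over $d$. Since $e_d\ge e_{d+1}$, we obtain
\[
2^{-t}m_1-m_{t+1}\le e_1-e_{t+1}+2|R|^2.
\]
This is property 3. Property 2 holds after round $t$. Property 1 holds because merged gates always come from the trees of free outputs.

\section{Proof of Lemma~\ref{lem:core}}\label{app:core}

\subsection{Computing Negatives by Additions}

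If the inputs are real numbers with sum zero, then $y_j=-x_j$. We need a version of the bound $3n-6$ that allows further linear relations among the inputs.

\begin{lemma}\label{lem:neg}
Let $Y\subseteq\mathbb R^q$ be a subspace of codimension $D$. Consider a circuit with inputs $x_1,\ldots,x_q$ in which every gate adds two nodes with disjoint sets of inputs. Suppose that, for each $j$, either $x_j=0$ on $Y$ or some node equals $-x_j$ on $Y$. Then the circuit has at least $3q-6D$ gates.
\end{lemma}
\begin{IEEEproof}
We use induction on $q$, the case $q=0$ being trivial. A node that vanishes on the current subspace can be \emph{zeroed}: it is deleted and its parents are bypassed. A gate whose two children are zeroed is zeroed too. This preserves the hypothesis for the remaining inputs. Apply the first of the following cases that holds.

\emph{Case 1: Some $x_j$ vanishes on $Y$.} Zero it. The parameters become $(q-1,D-1)$.

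\emph{Case 2: Two inputs $x_i$ and $x_j$ are proportional on $Y$.} Restrict $Y$ by $x_j=0$, and zero both. The parameters become $(q-2,D-1)$.

In the remaining cases, let $o_j$ be a node of least size that is a negative multiple of $x_j$ on $Y$. It is a gate. It is not a parent of $x_j$, since its other child would be a smaller such node.

\emph{Case 3: Some $x_j$ has at least two parents.} Restrict $Y$ by $x_j=0$, and zero $x_j$ and $o_j$. At least three gates disappear, and the parameters become $(q-1,D)$.

\emph{Case 4: Some $x_j$ has no parent.} On $Y$, it is determined through $o_j$ by the other inputs. Dropping it gives the parameters $(q-1,D-1)$.

\emph{Case 5: Every input has exactly one parent.} Take a gate $x_i+x_j$. Restrict $Y$ so that this gate vanishes, zero it, and drop $x_i$ and $x_j$. On the restricted subspace, both are determined through $o_i$ and $o_j$ by the other inputs. So we obtain a subspace of $\mathbb R^{q-2}$ of dimension at least $q-D-1$, that is, of codimension at most $D-1$.

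The quantity $3q-6D$ falls by three in Case 3, and it does not fall in the other cases.
\end{IEEEproof}

\subsection{Anchors and Lists}

We return to Lemma~\ref{lem:core}. Only the levels of marked nodes will be used. Reset the level of every free output to $t$. By hypothesis, levels still increase from a marked parent to a marked child.

Fix a positive integer $K$. The intervals $[h,2h+3]$ with $h=4^\kappa(t+r+1)$ and $0\le\kappa<K$ are disjoint. Choose one that contains the levels of at most $D=c(S)/K$ gates. Note that $h$ is bounded as $n\to\infty$, so we may assume that $\tau>2h+3$. We use the following terms.
\begin{itemize}
\item An \emph{anchor} is a marked gate with level in $[h,2h+3]$. There are at most $D$ anchors.
\item A node $v$ is \emph{heavy} if $E(v)$ contains an anchor, and \emph{light} otherwise. A heavy node of level at least $h$ is an anchor.
\item A gate is \emph{hard} if both its children are heavy, and \emph{soft} otherwise. Let $H_d$ be the number of hard gates of level $d$ in $S$.
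\item The \emph{base} of an output consists of the maximal nodes of its tree that are light or anchors. It has at most $2^h$ members.
\end{itemize}

For a free output $y_j$ and $t\le d\le h$, let the \emph{list} $L_d(j)$ consist of the maximal heavy nodes of level at least $d$ in $E(y_j)$. The maximal marked nodes of level at least $h$ in $E(y_j)$ contain all marks, and there are at most $2^h$ of them. Each belongs to $L_h(j)$ or has level at least $2h+4$. Summing \eqref{eq:weight} over them gives
\[
\alpha\le2^{-h}|L_h(j)|+2^{-h-4}+o(1).
\]
Since $\alpha2^h$ is an integer, $|L_h(j)|\ge\alpha2^h$ for large $n$. In particular, $y_j$ is heavy. The same sum shows that the fixed outputs are heavy, as each contains at least two thirds of the marks.

For $d<h$, call a member of $L_d(j)$ \emph{irregular} unless it is a hard gate of level $d$. An irregular member is a soft gate of level $d$, or it has a larger level. It yields one member of $L_{d+1}(j)$, while every other member yields two. So $\sigma_d(j)=|L_d(j)|-\alpha2^d$ satisfies
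\[
\sigma_{d+1}(j)=2\sigma_d(j)-\#\{\text{irregular members of }L_d(j)\}.
\]
We have $\sigma_t(j)=2^{-r}$ and $\sigma_h(j)\ge0$. Consequently $\sigma_d(j)\ge0$ for all $d$. Once $\sigma_d(j)=0$, no list of $j$ from $L_d(j)$ on has an irregular member.

\subsection{Two Operations}

We do not bypass gates here. Instead we maintain a set $J$ of \emph{active} indices with $R\subseteq J\subseteq I$, initially $J=I$. A node is \emph{empty} if it contains no active index. Heavy nodes are never empty. A gate is \emph{live} if neither child is empty and it lies in $E(y_j)$ for some $j\in J$. Let $s$ be the current number of live soft gates, and let $s_0$ be its initial value. Then
\begin{equation}\label{eq:split}
c(S)\ge s_0+\sum_{d=t}^{h-1}H_d.
\end{equation}

\emph{Deactivation.} Remove an index $j\notin R$ from $J$. Before the removal, the tree of every other active output has a live gate with a child whose only active index is $j$. This child is unmarked and hence light. There are at least two such gates: given one of them, take an active index $i$ in its other child and consider $E(y_i)$. Both gates cease to be live, so $s$ falls by at least two.

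\emph{Closing.} Replace the part of $E(y_j)$ above its base by new gates used only for $y_j$. They first add up the anchors of the base, and then add its light members one at a time. This creates one live soft gate for each nonempty light member. A closed output uses no old heavy gate of level below $h$.

Call an active index \emph{closed} if its output has been closed, and \emph{open} otherwise. Put
\[
\Psi=s-4\cdot\#\{\text{closed indices}\}-3\cdot\#\{\text{open indices}\}.
\]

\subsection{The Rounds}

First close all fixed outputs. This raises $s$ by at most $2^h|R|$. Then perform rounds $d=t,\ldots,h-1$. Before round $d$, every open index $j$ satisfies two conditions:
\begin{itemize}
\item $\sigma_d(j)=\min\{1,2^{d-t-r}\}$;
\item all light children of heavy gates of level below $d$ in $E(y_j)$ are empty.
\end{itemize}
By the second condition, $y_j$ is the sum of $L_d(j)$ on the active indices. So Lemma~\ref{lem:rank} applies to these lists, with the vectors restricted to $J$. Note also that a soft heavy gate of level $d$ that lies in the tree of an open output is an irregular member of its list.

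\emph{Rounds $d<t+r-1$.} Here $2\sigma_d(j)<1$, so no list has an irregular member. We change nothing and obtain
\begin{equation}\label{eq:forced}
H_d\ge|I|-|R|.
\end{equation}

\emph{Round $d=t+r-1$.} Each list has at most one irregular member. Let $n_0$ lists have none, and let $n_1$ lists contain a soft gate of level $d$. Let $N$ be the number of these soft gates. Lemma~\ref{lem:rank} gives $H_d+N\ge n_0+n_1$.

Close every output whose list has an irregular member. Such an index has $\sigma_{d+1}(j)=0$. So its base has one light member if it is counted by $n_1$, and none otherwise. The $N$ soft gates cease to be live. Hence $s$ rises by at most $n_1-N\le H_d-n_0$. Exactly $n_0$ indices remain open, so now $\Psi=s+n_0-4|I|$, and
\begin{equation}\label{eq:start}
\Psi\le s_0+2^h|R|+H_{t+r-1}-4|I|.
\end{equation}

\emph{Rounds $d\ge t+r$.} Each list has at most two irregular members. Let $J_i$ be the set of open indices whose lists have exactly $i$ of them. Let $J_2^*\subseteq J_2$ consist of the indices for which both are live soft gates of level $d$. Let $V_1$ be the set of irregular members of the lists of $J_1$. Let $V_2$ be the set of irregular members of the lists of $J_2^*$ that are not in $V_1$. Lemma~\ref{lem:rank} gives
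\begin{equation}\label{eq:round}
H_d+|V_1|+|V_2|\ge|J_0|+|J_1|+|J_2^*|.
\end{equation}
We take three steps.
\begin{enumerate}
\item Close all indices of $J_2$. They have $\sigma_{d+1}(j)=0$. So the base has two nonempty light members if $j\in J_2^*$, and at most one otherwise. The gates of $V_2$ cease to be live. Hence $\Psi$ rises by at most $|J_2^*|-|V_2|$.
\item For each node of $V_1$, keep one index of $J_1$ whose list contains it. Deactivate the rest of $J_1$ and all of $J_0$. Each deactivation raises $\Psi$ by at most one. Hence $\Psi$ rises by at most $|J_0|+|J_1|-|V_1|$.
\item While the irregular member of some open index $j$ is a live soft gate of level $d$, deactivate $j$. No other active output uses this gate, so it ceases to be live. It does not contain $j$, so it differs from the two gates lost in every deactivation. Thus $s$ falls by at least three, and $\Psi$ does not rise.
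\end{enumerate}
The indices that are still open satisfy the two conditions for round $d+1$. By \eqref{eq:round}, the round raises $\Psi$ by at most $H_d$.

After the last round, close all open indices. Their bases have no nonempty light members, so $\Psi$ does not rise.

\subsection{The Final Count}

All active indices are now closed. Set the inactive inputs to zero. Let $Y\subseteq\mathbb R^J$ be the subspace on which all anchors and the sum of all inputs vanish. Its codimension is at most $D+1$.

Let $k_j$ be the number of nonempty light members in the base of $y_j$. On $Y$, these members sum to $-x_j$. If $k_j=0$, then $x_j$ vanishes on $Y$, so this happens for at most $D+1$ indices.

Take the live light gates, bypassing the light gates that have an empty child. For each $j$ with $k_j\ge1$, add $k_j-1$ gates to sum its light members. By Lemma~\ref{lem:neg}, this circuit has at least $3|J|-6(D+1)$ gates. On the other hand, $s$ counts all live light gates and $k_j$ further gates for every $j\in J$. Therefore
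\[
s\ge3|J|-6(D+1)+|J|-(D+1),
\]
that is, $\Psi\ge-7(D+1)$.

Combining this with \eqref{eq:split}, \eqref{eq:forced}, \eqref{eq:start}, and the bound $H_d$ for each later round, we obtain
\[
c(S)\ge(3+r)|I|-(2^h+r)|R|-7(D+1).
\]
Here $|R|=o(n)$, $h$ is bounded for fixed $K$, and $D=O(n)/K$. Letting $n\to\infty$ and then $K\to\infty$ proves Lemma~\ref{lem:core}.

\end{document}
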